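\documentclass[aps,pra,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,physics}
\usepackage[colorlinks,hypertexnames=false]{hyperref}
\newcommand{\prlrunin}[1]{\textit{#1}---\ignorespaces}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathrm{H.c.}}

\begin{document}

\title{Optimal Autonomous Fock-State Stabilization in a Kerr Cavity by Pulsed Anti-Jaynes--Cummings Rectification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how accurately a Fock state $\ket N$ can be held in a cavity with Kerr coefficient $K$ and loss rate $\kappa\ll K$.
Among all reservoirs coupled linearly to the cavity with a strength small compared with $K$, the least time-averaged infidelity is asymptotically $(243\pi^2/2000)^{1/3}[N(N+1)]^{1/3}(\kappa/K)^{2/3}$.
An autonomous reservoir approaches this limit, and a single periodically reset qubit comes within $8\%$ of it for every $N$.
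The bounds are proved for the full master equation without a photon cutoff.
At $K/\kappa=2000$, one qubit guarantees a population above $0.95$ in $\ket4$, where a recent four-qubit cascade gives $0.893$.
\end{abstract}

\maketitle

\prlrunin{Introduction}
Fock states are basic resources for bosonic quantum information and sensing, but the lifetime of $\ket N$ falls as $1/N$.
They can be prepared at a chosen instant by coherent control~\cite{Hofheinz}, or maintained by measurement and feedback~\cite{Sayrin} or by engineered dissipation~\cite{Holland,Souquet,Li}.
The last approach is autonomous: the controls are fixed in advance, and no measurement record is used.

Some autonomous schemes obtain number selectivity from a dispersive or nonlinear coupling to the reservoir~\cite{Holland,Souquet,Li,Ferreira}.
In a Kerr cavity a linear coupling suffices, because the spectrum already separates the transitions.
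Lebreuilly \textit{et al.}\ used a square emission spectrum to select arbitrary photon numbers~\cite{Lebreuilly}.
For $N=1$, Ma \textit{et al.}\ numerically optimized a stabilizer with two auxiliary modes and found an infidelity $4.4(\kappa/2K)^{0.64}$, which they read as a $2/3$ power law~\cite{Ma}.
Liu and Li recently stabilized $\ket1$ through $\ket4$ with one relaxing qubit for each anti-Jaynes--Cummings (AJC) transition~\cite{LiuLi}, and then added multiphoton connections~\cite{LiuLi2}.
These works rely on rate equations or simulations and leave the best achievable fidelity open.
General limits on control under decoherence~\cite{Kobayashi,OConnor} and trade-offs between steady-state quality and relaxation time~\cite{Pocklington} are known, but to our knowledge they do not determine this optimum.

Here, we find the optimum, including its constant, and construct reservoirs that approach it.
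We first replace the $N$ qubits of Ref.~\cite{LiuLi} with one qubit driven by a fixed cycle of sideband pulses and resets.
Each pulse raises one chosen Fock state and, in the absence of loss, returns the target exactly to itself.
The infidelity is of order $(\kappa/K)^{2/3}$, compared with $(\kappa/K)^{1/2}$ in the rate model of the cascade.
We then prove a lower bound for every linearly coupled reservoir and match it with a multilevel auxiliary system.

Exact return of the target is the trapping-state idea of micromaser physics~\cite{Filipowicz}, which Sarlette and Rouchon combined with three-step interactions~\cite{Sarlette}.
Our pulse edges adapt Posicast control~\cite{Smith} and are related to leakage-cancelling qubit pulses~\cite{Steffen,Motzoi}.
The optimal constant enters through the time--energy inequality of Gislason, Sabelli, and Wood~\cite{Gislason,Dodonov}.
The new step in the lower bound shows that the infidelity itself limits the energy variance available for repairing a loss.
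The proofs are given in the Supplemental Material (SM), and the End Matter extends the constructions to time-independent Lindblad equations.

\prlrunin{Model and pulsed photon raising}
We set $\hbar=1$, take $K>0$, and consider
\begin{align}
\hat H(t)&=K\hat n^2+\hat a^\dagger\hat B(t)+\hat a\hat B^\dagger(t),
\label{eq:H}\\
\frac{d\hat\rho}{dt}&=-i[\hat H(t),\hat\rho]+\kappa\mathcal D[\hat a]\hat\rho ,
\label{eq:ME}
\end{align}
where $\mathcal D[\hat a]\hat\rho=\hat a\hat\rho\hat a^\dagger-\{\hat n,\hat\rho\}/2$.
The operator $\hat B(t)$ acts on an arbitrary reservoir, is written in the interaction picture of that reservoir, and satisfies $\|\hat B(t)\|\le\beta$.
The reservoir includes its own environments.
By unitary dilation~\cite{Hudson}, Eq.~\eqref{eq:H} thus covers relaxing qubits, resets, coherent drives, non-Markovian baths, and feedback based on measuring the auxiliary systems.
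Photons lost at rate $\kappa$ are not detected.

With $P_N(t)$ the cavity population of $\ket N$, the infidelity is
\begin{equation}
\eps=\lim_{t\to\infty}\frac1t\int_0^t[1-P_N(t')]\,dt' .
\end{equation}
The limit is an upper limit in upper bounds and a lower limit in lower bounds.
If a steady state is reached, $\eps=1-P_N^{\rm ss}$.
For a pulsed scheme, $\eps$ counts all times, including those during the pulses.
Initial states are arbitrary, with finite mean photon number.

Our single-qubit scheme uses the sideband Hamiltonian of Ref.~\cite{LiuLi}, one tone at a time.
Pulse $\ell=0,\ldots,N-1$ is described by
\begin{equation}
\hat H_\ell=K\hat n^2-(2\ell+1)K\dyad e+g(t)(\hat a^\dagger\hat\sigma^++\hat a\hat\sigma^-).
\label{eq:Hl}
\end{equation}
It is resonant with $\ket{\ell,g}\leftrightarrow\ket{\ell+1,e}$ and detuned by $\delta_\ell=2K(N-\ell)$ from $\ket{N,g}\leftrightarrow\ket{N+1,e}$.
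Fix a small angle $\theta$.
The envelope consists of a plateau between two equal edges,
\begin{equation}
g(t)=\frac{\delta_\ell}{2\sqrt{N+1}}\times
\begin{cases}
\tan(\theta/2)&\text{on the edges},\\
\tan\theta&\text{on the plateau}.
\end{cases}
\label{eq:pulse}
\end{equation}
Each edge lasts $\pi\cos(\theta/2)/\delta_\ell$, and the whole pulse lasts
\begin{equation}
t_\ell=\frac{\pi}{\delta_\ell}\left[\sqrt{\frac{N+1}{\ell+1}}\cot\theta+\sec\frac\theta2\right].
\label{eq:tl}
\end{equation}
The coupling is then switched off for a time $t_r$, during which the qubit is reset to $\ket g$.

Equation~\eqref{eq:tl} gives $\sqrt{\ell+1}\int g\,dt=\pi/2$, so at $\kappa=0$ the pulse and reset map $\ket\ell$ to $\ket{\ell+1}$.
On the Bloch sphere of $\ket{N,g}$ and $\ket{N+1,e}$, the first edge is a $\pi$ rotation about an axis tilted by $\theta/2$.
It carries $\ket{N,g}$ to
\begin{equation}
\cos(\theta/2)\ket{N,g}-\sin(\theta/2)\ket{N+1,e},
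\label{eq:dressed}
\end{equation}
which is an eigenstate on the plateau.
The second edge carries this state back.
Without loss, the target therefore returns exactly, and the population outside it never exceeds $D=\sin^2(\theta/2)$.

\prlrunin{Autonomous stabilization with one qubit}
One cycle consists of a sweep $\ell=0,\ldots,N-1$, followed by $R-1$ repetitions of the top pulse $\ell=N-1$.
The top pulses repair single losses, and the sweep repairs multiple losses.
Including resets, a top pulse lasts $T_{\rm top}=t_{N-1}+t_r$, the sweep lasts $T_s=\sum_\ell(t_\ell+t_r)$, and the cycle lasts $T_c=T_s+(R-1)T_{\rm top}$.
Section~S1 of the SM proves, under the conditions in Eq.~\eqref{eq:cond}, that
\begin{align}
\eps&\le D+N\kappa\bar w+\eps_2,
\label{eq:main}\\
\bar w&=\frac{(R-1)T_{\rm top}^2+T_s^2+2Rt_{N-1}^2/\pi^2}{2T_c}.
\label{eq:wbar}
\end{align}
The first term is the admixture in Eq.~\eqref{eq:dressed}, and the second is the fraction of time spent waiting for repair.
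The remainder $\eps_2$, given explicitly in Eq.~\eqref{eq:eps2}, includes repeated losses and leakage into all higher Fock states.

The two main terms compete.
The resonant matrix element of the top pulse is $G=K\sqrt{N/(N+1)}\tan\theta$, so $D$ grows as $G^2$ while $\bar w$ falls as $1/G$.
We express their optimum in terms of
\begin{equation}
\eps_0=[N(N+1)]^{1/3}(\kappa/K)^{2/3}.
\end{equation}

\textbf{Result 1.}
Fix $N\ge1$ and $Kt_r$, and let $\tau_q=\pi/4+1/(2\pi)$.
Choose $\sin^3(\theta/2)=\tau_q\sqrt{N(N+1)}\,\kappa/(4K)$ and $R=\lceil1/\theta\rceil$.
As $\kappa/K\to0$, the single-qubit scheme satisfies
\begin{equation}
\eps\le c_q\eps_0+O(\kappa/K),\quad c_q=3(\tau_q/4)^{2/3}\simeq1.146 .
\end{equation}

\prlrunin{Parameter dependence and comparison}
The continuous cascade has a different exponent because the Lorentzian tail of each qubit drives real transitions above the target.
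In the birth--death model of Ref.~\cite{LiuLi}, with coupling $g$ and qubit relaxation rate $\gamma$, the two neighbors of the target contribute
\begin{equation}
\eps\gtrsim\frac{\kappa\gamma}{4g^2}+\frac{g^2\gamma}{4\kappa K^2}\ge\frac{\gamma}{2K}.
\end{equation}
That model requires $\gamma\gtrsim g\sqrt N$, so the first term is also at least about $N\kappa/(4\gamma)$.
Within that model, therefore, $\eps\gtrsim(N\kappa/8K)^{1/2}$ however $g$ and $\gamma$ are chosen.

Table~\ref{tab:main} evaluates Eq.~\eqref{eq:main}, including the remainder, at the cavity parameters of earlier proposals.
With a $32$\,ns reset, the bound for $\ket4$ is less than half of the infidelity reported for four qubits~\cite{LiuLi}.
The bound for $\ket1$ is less than half of the value given by the optimized fit of Ref.~\cite{Ma}.
Starting from vacuum, the cavity state stays diagonal in the Fock basis, so its time-averaged Wigner function is everywhere within $4\eps/\pi$ of that of $\ket N$.

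\begin{table}[t]
\caption{Upper bounds on the infidelity of the single-qubit scheme.
The reset in the last two rows lasts $32$\,ns for $K/2\pi=10$ and $100$\,MHz, the respective values in Refs.~\cite{LiuLi,Ma}.
The earlier value for $N=4$ is the reported reference point, not an optimum.}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$N$&$K/\kappa$&$Kt_r$&$\tan\theta$&$R$&Bound&Earlier\\
\hline
4&2000&0&0.2&5&0.040&0.107~\cite{LiuLi}\\
4&2000&2&0.2&4&0.049&0.107~\cite{LiuLi}\\
1&$10^5$&20&0.03&1&0.00078&0.0018~\cite{Ma}
\end{tabular}
\end{ruledtabular}
\end{table}

\prlrunin{Optimal infidelity}
We next ask how much a more elaborate reservoir can gain.
Define
\begin{equation}
\tau_*=\frac{3\pi}{5\sqrt5},\qquad
c_*=3(\tau_*/4)^{2/3}\simeq1.062 .
\end{equation}

\textbf{Result 2.}
Fix $N\ge1$ and let $\kappa/K\to0$.

(a) Every family of reservoirs in Eq.~\eqref{eq:H} with $\beta/K\to0$ obeys
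\begin{equation}
\eps\ge[c_*-o(1)]\,\eps_0 .
\end{equation}
For unrestricted $\beta$, $\eps\ge C_N[\kappa/(K+\beta)]^{2/3}$, where $C_N>0$ depends only on $N$.

(b) For each $c>c_*$, a pulsed auxiliary system with a fixed finite number of levels and $\beta=O(\kappa^{1/3}K^{2/3})$ achieves $\eps\le c\,\eps_0$ for all sufficiently small $\kappa/K$.

Thus $c_*\eps_0$ is the asymptotically exact optimum in the Kerr-resolved regime $\beta\ll K$.
Measuring the auxiliary systems cannot improve it, and one qubit misses it by a factor of at most $c_q/c_*<1.08$.

The physical picture is that a linear coupling which can raise $\ket{N-1}$ also mixes $\ket N$ with $\ket{N+1}$.
An admixture $D$ permits an energy spread of about $2K\sqrt{ND/(N+1)}$ after a loss.
A state with energy spread $G$ has an integrated survival probability of at least $\tau_*/G$, with equality for a parabolic spectrum~\cite{Gislason}.
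Section~S2 of the SM builds this spectrum into the auxiliary system while preserving exact return of the target.
Section~S3 proves the lower bound.

\prlrunin{Conclusion}
One periodically reset qubit stabilizes any Fock state of a Kerr cavity with the optimal power of $\kappa/K$, and additional auxiliary levels approach the optimal constant.
The upper bounds assume complete resets and no auxiliary decoherence during the pulses.
The lower bound does not cover couplings that are nonlinear in the cavity field~\cite{Holland,Souquet,Li,Ferreira,LiuLi2}.
For a given weakly damped cavity, going below $c_*\eps_0$ at leading order requires such a coupling, a coupling that is not small compared with $K$, or access to the lost photons.

\clearpage
\onecolumngrid
\begin{center}{\large\textbf{End Matter}}\end{center}
\twocolumngrid

\prlrunin{Extension to time-independent reservoirs}
The external timing can be replaced by a dissipative clock at an arbitrarily small cost in fidelity.
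Assign $M'$ clock states to each constant segment of the cycle, and let the clock leave each of them at rate $M'/s_i$, where $s_i$ is the duration of that segment.
The clock state selects the Hamiltonian.
The jump operators are proportional to $\dyad{k+1}{k}$, except at a reset, where they are proportional to $\dyad{k+1}{k}\otimes\dyad{g}{j}$ for each auxiliary level $j$.
This defines a time-independent Lindblad equation with a finite-dimensional auxiliary system and the same $\beta$.
Conditioned on the clock history, it runs the original sequence with independent random durations of mean $s_i$ and variance $s_i^2/M'$.

Start from vacuum, with the auxiliary system in $\ket g$.
For every history,
\begin{equation}
\frac{d\langle\hat n\rangle}{dt}\le2\beta\sqrt{\langle\hat n\rangle}-\kappa\langle\hat n\rangle ,
\end{equation}
so $\langle\hat n\rangle\le4\beta^2/\kappa^2$.
The state is block diagonal in the sectors of Sec.~S1, whose detunings and loss rates grow at most linearly with photon number.
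Hence $\|d\hat\rho/dt\|_1$ is bounded uniformly in the history and in $M'$.
The mean infidelity integrated over a fixed number $k$ of cycles therefore differs from its exactly timed value by $O(M'^{-1/2})$.

By Eq.~\eqref{eq:renewal}, the exactly timed value is at most $kT_c\eps_b+C'$.
Here $\eps_b$ is the right-hand side of Eq.~\eqref{eq:general}, and $C'$ is independent of $k$ and $M'$.
Summing over successive blocks of $k$ cycles, each of mean duration $kT_c$, gives
\begin{equation}
\eps\le\eps_b+C'/(kT_c)+O(M'^{-1/2}).
\end{equation}
Choosing first $k$ and then $M'$ large makes the excess arbitrarily small.
Since $\langle\hat n\rangle$ is bounded, the time-averaged state has limit points, and these are steady states.
The constant $c_*$ is thus also optimal for steady states of time-independent Lindblad equations in the class of Eq.~\eqref{eq:H}.

\clearpage
\onecolumngrid
\setcounter{section}{0}
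\setcounter{equation}{0}
\setcounter{table}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thetable}{S\arabic{table}}

\begin{center}{\Large\bfseries Supplemental Material}\end{center}

We omit operator hats. A \emph{slot} is a pulse together with its reset interval. The recurring symbols are as follows.
\begin{center}
\begin{tabular}{ll}
\hline\hline
Symbol&Definition\\
\hline
$T_j$, $T_{\min}$, $T_{\max}$&Duration of slot $j$, and its smallest and largest values\\
$T_s$, $T_c$&Durations of the sweep and the cycle\\
$D$&Bound on the lossless population outside the target\\
$\zeta(u)$&Time from $u$ to the end of the first top-pulse slot starting after $u$\\
$\bar\zeta$, $L$&Cycle average and supremum of $\zeta(u)$\\
$t_{\rm low}$, $t_{\rm high}$&Bounds on mean return times from below and above\\
$\Pi$, $Q$&Cavity projectors $\dyad N$ and $1-\dyad N$\\
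\hline\hline
\end{tabular}
\end{center}

\section{Upper bound for pulsed reservoirs}

\subsection{Sector structure and assumptions}

We treat both constructions together.
The auxiliary system has a ground state $\ket g$ and an excited subspace with projector $P_e$.
In each slot,
\begin{equation}
H=Kn^2-(2\ell+1)KP_e+h+\left(a^\dagger\dyad{b}{g}+\Hc\right),
\end{equation}
where the Hermitian operator $h$ and the vector $\ket b$ belong to the excited subspace and are piecewise constant.
For a qubit, $h=0$ and $\ket b=g(t)\ket e$.

Sector $m$ is spanned by $\ket{m,g}$ and the excited states with $m+1$ photons.
We write its vectors as $(\alpha,v)$, where $\alpha$ is the amplitude of $\ket{m,g}$.
Up to a constant, the Hamiltonian in this sector is
\begin{equation}
H_m=2K(m-\ell)P_e+h+\sqrt{m+1}\left(\dyad{b}{g}+\Hc\right).
\end{equation}
A photon loss lowers $m$ by one.
Coherences between sectors do not affect populations.

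The coupling is off during the reset, so we may place the reset at the end of the slot.
For bookkeeping, we record the losses and measure the auxiliary level just before each reset.
This leaves the averaged state unchanged, and each slot then starts in some state $\ket{n,g}$.

We assume three properties of the dynamics at $\kappa=0$.
\begin{enumerate}
\item[(i)] Every slot returns $\ket{N,g}$ to itself up to a phase, with $\|v\|^2\le D\le1/4$ on the way. We call this trajectory $\psi_0(u)$.
\item[(ii)] If the state is $\ket{m,g}$ with $m\ge N$ at any instant of a slot, then for the rest of that slot
\begin{equation}
\|v\|\le A_m\equiv A\,\frac Nm\sqrt{\frac{m+1}{N+1}} .
\end{equation}
\item[(iii)] Each cycle contains a sweep of the pulses $\ell=0,\ldots,N-1$ defined in the main text.
\end{enumerate}
Note that $A_m\le A$ and that $\sqrt{m+1}A_m$ decreases with $m$.
We also require
\begin{equation}
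A\le1/5,\qquad (N+1)\kappa T_{\max}\le1/10,\qquad N\kappa T_s<1 .
\label{eq:cond}
\end{equation}

Between losses, the unnormalized state in sector $m$ is $e^{-m\kappa t/2}\tilde\phi(t)$, where $\tilde\phi$ evolves under $H_m-i\kappa P_e/2$.
This evolution is a contraction.
If $\phi$ is the lossless solution with the same initial value, Duhamel's formula gives
\begin{equation}
\|\tilde\phi(t)-\phi(t)\|\le\frac\kappa2\int_0^t\|P_e\phi(s)\|\,ds .
\label{eq:duhamel}
\end{equation}
We call a reset that leaves the cavity in $\ket N$ a \emph{return}.

\subsection{Return from below the target}

Starting in a sector $m\le N-1$, the photon number cannot exceed $N$ before the next return.
The loss rate is therefore at most $N\kappa$.

Suppose that slot $\ell$ of a sweep, of duration $T$, starts with $\ell\le n\le N-1$.
If $n>\ell$, it ends with at least $\ell+1$ photons unless a loss occurs.
If $n=\ell$, Eq.~\eqref{eq:duhamel} shows that it raises the photon number without any loss with probability at least $e^{-\ell\kappa T}(1-\kappa T/2)^2$.
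In both cases the failure probability is at most $N\kappa T$.

By induction on $\ell$, a sweep produces a return with probability at least $1-N\kappa T_s$.
The next sweep starts within $T_c$, and each failed sweep adds another $T_c$.
The mean return time is thus at most
\begin{equation}
t_{\rm low}=\frac{T_c}{1-N\kappa T_s}+T_s .
\end{equation}

\subsection{Return from above the target}

Let a slot of duration $T$ start with $n\ge N+1$ photons.
Denote by $p_n^+$ and $p_n^-$ the probabilities that it ends with more and with fewer photons.
An increase is by one photon, and it requires no loss and an excited auxiliary system.
Property (ii), Eq.~\eqref{eq:duhamel}, and $1+\kappa t/2\le e^{\kappa t/2}$ bound the unnormalized excited amplitude at time $t$ by $A_ne^{-(n-1)\kappa t/2}$.
Hence
\begin{equation}
p_n^+\le A_n^2e^{-(n-1)\kappa T}.
\end{equation}

At least one loss occurs with probability at least $1-e^{-n\kappa T}$.
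The photon number then decreases, unless there is exactly one loss and the auxiliary system ends excited.
A loss maps $(\alpha,v)$ to $\sqrt\kappa(\sqrt n\,\alpha,\sqrt{n+1}\,v)$.
Propagating the two components separately bounds the final excited amplitude by
\begin{equation}
\sqrt\kappa\left(\sqrt nA_{n-1}+\sqrt{n+1}A_n\right)e^{-(n-2)\kappa T/2}
\le2A\sqrt{n\kappa}\,e^{-(n-2)\kappa T/2}.
\end{equation}
We square this, integrate over the loss time, and use $xe^{-x}\le1-e^{-x}$ and Eq.~\eqref{eq:cond}. This gives
\begin{align}
p_n^-&\ge(1-4A^2e^{2\kappa T})(1-e^{-n\kappa T})\ge\tfrac34(1-e^{-n\kappa T})\ge\tfrac12(N+1)\kappa T,\\
\frac{p_n^+}{p_n^-}&\le q_n\equiv\frac{3A^2N^2(n+1)}{2(N+1)n^3\kappa T_{\min}} .
\end{align}

Since $q_n$ decreases to zero, the series
\begin{equation}
Z_m=1+q_{m+1}+q_{m+1}q_{m+2}+\cdots
\end{equation}
converges, with $Z_{n-1}=1+q_nZ_n$ and $Z_m\le Z_N$ for $m\ge N$.
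Set $\Phi(n)=\sum_{m=N}^{n-1}Z_m$ for $n>N$ and $\Phi(n)=0$ otherwise.
For $n>N$, the mean change of $\Phi$ in one slot is at most
\begin{equation}
p_n^+Z_n-p_n^-Z_{n-1}\le-p_n^-\le-\tfrac12(N+1)\kappa T .
\end{equation}
Because $\Phi\ge0$, the mean time until a reset leaves at most $N$ photons is at most $2\Phi(n)/[(N+1)\kappa]$.
This grows at most linearly with $n$.
For $n=N+1$ it equals
\begin{equation}
t_{\rm high}=\frac{2Z_N}{(N+1)\kappa}.
\end{equation}

\subsection{Infidelity between successive returns}

Suppose that slot $j$ starts in $\ket{N,g}$, and let $E_j$ be the mean integral of $\langle Q\rangle$ from then until the next return.
The returns partition the time axis, and at most one interval starts at each slot.
With the return-time bounds above,
\begin{equation}
\int_0^t[1-P_N(t')]\,dt'\le C\,(1+\langle n\rangle_{t=0})+\sum_{j\text{ starting before }t}E_j ,
\label{eq:renewal}
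\end{equation}
where $C$ is independent of $t$ and of the initial state.
Thus $\eps\le\sum_jE_j/T_c$, with the sum taken over one cycle.
We divide $E_j$ into four parts.

\emph{Before any loss.}
The excited weight is at most $D(1+\kappa t/2)^2e^{-N\kappa t}\le D$.
This contributes at most $DT_j$.

\emph{Leakage without loss.}
By (i) and Eq.~\eqref{eq:duhamel}, the slot ends in $\ket{N+1}$ with probability at most $D(\kappa T_j)^2/4$.
The subsequent return takes a mean time of at most $t_{\rm high}+t_{\rm low}$.

\emph{Waiting after a first loss at time $u$.}
Evolve $a\psi_0(u)$ at $\kappa=0$, projecting on $\ket g$ at each reset, and let $\alpha_0(t)$ be its amplitude on $\ket{N-1,g}$.
Define
\begin{equation}
W(u)=\int_u^{u+\zeta(u)}|\alpha_0(t)|^2dt,\qquad
\overline W=\frac1{T_c}\int_0^{T_c}W(u)\,du .
\end{equation}
Let $\tilde\alpha$ be the corresponding damped amplitude, with the scalar decay factors omitted.
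Applying Eq.~\eqref{eq:duhamel} before and after the loss gives
$|\tilde\alpha-\alpha_0|\le\sqrt{N+1}\,\kappa(T_j\sqrt D+t-u)/2$.
Both amplitudes are at most $\sqrt{N+1}$ in modulus, and $T_j\sqrt D\le L/2$.
Up to time $u+\zeta(u)$, the branch with no second loss therefore contributes at most
$\kappa\,du\,[W(u)+(N+1)\kappa\zeta(u)L]$.

\emph{Failed repair.}
The first loss has probability density at most $\kappa(N+D)$.
By Sec.~S1\,B, the conditional probability of a second loss or a failed top pulse within $\zeta(u)$ is at most $N\kappa\zeta(u)$.
The remaining mean time is at most $t_{\rm low}$.

Adding the four parts yields
\begin{equation}
\eps\le D+\kappa\overline W
+\kappa^2\bar\zeta\left[N(N+D)t_{\rm low}+(N+1)L\right]
+\tfrac14D\kappa^2T_{\max}(t_{\rm low}+t_{\rm high}).
\label{eq:general}
\end{equation}

\subsection{Evaluation for one qubit and proof of Result 1}

Properties (i) and (iii) were established in the main text.
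For (ii), measure distances by the angle $\arccos|\langle\phi|\phi'\rangle|$.
The distance from the state to the lowest eigenvector of $H_m$ is constant within each segment.
On the plateau this eigenvector lies at distance $\theta_m/2$ from $\ket{m,g}$, where
\begin{equation}
\tan\theta_m=\tan\theta\,\frac{N-\ell}{m-\ell}\sqrt{\frac{m+1}{N+1}} .
\label{eq:thetam}
\end{equation}
During a pulse the eigenvector moves out and back along one geodesic, by a total distance $\theta_m$.
The triangle inequality gives $\|v\|\le\theta_m\le\tan\theta_m$ for any starting time.
Since $(N-\ell)/(m-\ell)\le N/m$, property (ii) holds with $A=\tan\theta$.

Next we bound $\overline W$.
Let $\varphi(t)=\sqrt N\int^tg\,dt'$ be the area accumulated in a top pulse, which runs from $0$ to $\pi/2$.
For a loss at time $u$ in that pulse, write $\psi_0(u)=(\alpha,v)$ and $\Delta\varphi=\varphi(t)-\varphi(u)$. Then
\begin{equation}
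|\alpha_0(t)|^2=\left|\sqrt N\alpha\cos\Delta\varphi-i\sqrt{N+1}\,v\sin\Delta\varphi\right|^2
\le N\cos^2\Delta\varphi+(N+1)\left(D+|\operatorname{Im}\alpha^*v|\right).
\label{eq:alpha}
\end{equation}
The quantity $|\operatorname{Im}\alpha^*v|$ vanishes on the plateau.
It is at most $\sqrt D/2$ on the edges, which occupy a fraction at most $2\tan\theta$ of the pulse.
Until the next top pulse, $|\alpha_0|^2$ does not exceed its value at the end of this one.
During the next top pulse it is multiplied by $\cos^2\varphi$.
For a loss outside a top pulse, the same argument applies with initial weight at most $N+D$.
The terms involving $D$ or $\operatorname{Im}\alpha^*v$ therefore contribute to $\overline W$ at most
\begin{equation}
(N+1)L\,(D+\sqrt D\tan\theta)\le\tfrac34(N+1)L\tan^2\theta .
\end{equation}

For the main term, write $t_a=t_{N-1}$, and let $P$ be the time from the start of one top pulse to the start of the next.
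The symmetry $\varphi(t_a-u)=\pi/2-\varphi(u)$ gives $\int_0^{t_a}\cos^2\varphi=t_a/2$.
On the first half of the pulse $\varphi$ is convex, so $\varphi(u)\le\pi u/(2t_a)$ there, and $\int_0^{t_a}\sin2\varphi\le2t_a/\pi$.
Hence
\begin{equation}
\iint_{0<u<t<t_a}\cos^2\Delta\varphi\,du\,dt
=\frac{t_a^2}4+\frac14\left|\int_0^{t_a}e^{2i\varphi}du\right|^2\le\frac{t_a^2}4+\frac{t_a^2}{\pi^2}.
\end{equation}
Losses left unrepaired by this pulse add at most $(t_a/2)(P-t_a/2)$.
Losses in the gap add at most $(P-t_a)P/2$.
The sum of the three terms is $P^2/2+t_a^2/\pi^2$.

In one cycle, $P$ equals $T_s$ once and $T_{\rm top}$ the other $R-1$ times.
The main term of $\overline W$ is therefore at most $N\bar w$, with $\bar w$ given by Eq.~\eqref{eq:wbar}.
This proves Eq.~\eqref{eq:main} with
\begin{equation}
\eps_2=\tfrac34(N+1)\kappa L\tan^2\theta
+\kappa^2\bar\zeta\left[N(N+D)t_{\rm low}+(N+1)L\right]
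+\tfrac14D\kappa^2T_{\max}(t_{\rm low}+t_{\rm high}),
\label{eq:eps2}
\end{equation}
where $L=T_s+T_{\rm top}$ and $\bar\zeta=T_{\rm top}+[(R-1)T_{\rm top}^2+T_s^2]/(2T_c)$.
Table~\ref{tab:sm} lists the values behind Table~\ref{tab:main}.

\begin{table}[h]
\caption{Evaluation of the analytical bound for the three rows of Table~\ref{tab:main}.
Times are in units of $1/(2K)$.
The last three columns are rounded upward and are in units of $10^{-3}$.
All rows satisfy Eq.~\eqref{eq:cond}.}
\label{tab:sm}
\begin{ruledtabular}
\begin{tabular}{cccccccccccc}
$T_{\min}$&$T_{\max}$&$T_s$&$T_c$&$\bar w$&$\bar\zeta$&$L$&$t_{\rm low}$&$Z_N$&$D$&$N\kappa\bar w$&Terms of $\eps_2$\\
\hline
9.33&20.72&51.34&134.2&17.84&36.9&72.1&193&$<180$&9.71&17.84&$2.71+7.98+0.91$\\
13.33&24.72&67.34&141.5&23.73&47.2&92.1&219&$<36$&9.71&23.74&$3.46+11.73+0.22$\\
191.2&191.2&191.2&191.2&107.7&286.9&382.5&383&$<2$&0.225&0.539&$0.003+0.009+0.001$
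\end{tabular}
\end{ruledtabular}
\end{table}

Now take the parameters of Result 1, so that $\kappa/K$ is of order $\theta^3$ and $\kappa/G$ is of order $\theta^2$.
All slot durations, $L$, and $\bar\zeta$ are of order $1/G$.
Also $t_{\rm low}=O(R/G)$, and $Z_N=O(1)$ because $A^2/(\kappa T_{\min})=O(1)$.
Thus Eq.~\eqref{eq:cond} holds for small $\theta$, and $\eps_2=O(\theta^3)$.

Both $t_a$ and $T_{\rm top}$ equal $(\pi/2G)[1+O(\theta)]$, so $\bar w=(\tau_q/G)[1+O(\theta)]$.
Using $G=2K\sqrt{ND/(N+1)}\,[1+O(\theta^2)]$, we obtain
\begin{equation}
\eps\le D+\frac{\tau_q\sqrt{N(N+1)}\,\kappa}{2K\sqrt D}+O(\theta^3)=3D+O(\theta^3)=c_q\eps_0+O(\kappa/K).
\label{eq:opt}
\end{equation}

\section{Approaching the optimal constant}

We prove Result 2(b), again at fixed $Kt_r$.
Let the auxiliary system have excited levels $\ket{e_1}=\ket e,\ldots,\ket{e_M}$.
A cycle consists of one sweep on the levels $g,e$ and one long slot.
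The long slot has the tone and edges of a top pulse, and a plateau of duration $\Theta/G$ on which
\begin{equation}
h=\sum_{k=2}^MJ_k\left(\dyad{e_k}{e_{k-1}}+\Hc\right),\quad
J_k=G\sqrt{\frac{5k(k+2)}{(2k+1)(2k+3)}},\quad
\ket b=\frac{G}{\sqrt N}\ket e+\frac{\tan(\theta/2)}{\sqrt{N+1}}\,h\ket e .
\end{equation}
The long slot does not count as a top pulse in the definition of $\zeta(u)$.

Acting on the state in Eq.~\eqref{eq:dressed}, $h$ produces the excited component $-\sin(\theta/2)h\ket e$.
The second term of $\ket b$ cancels it.
That term adds nothing to the ground component, because $\mel{e}{h}{e}=0$.
The state therefore remains an exact eigenstate, and property (i) holds with the same $D$.

For small $\theta$, we have $\|h\|\le K$ and $\|b\|\le2G/\sqrt N$.
In a sector $m\ge N$, the excited block of $H_m$ is then at least $K(m-N+1)$, while the lowest eigenvalue is nonpositive.
The lowest eigenvector thus has $\|v\|/|\alpha|\le2\tan\theta_m$, with $\ell=N-1$ in Eq.~\eqref{eq:thetam}.
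The edge eigenvectors lie within $\frac12\tan\theta_m$ of $\ket{m,g}$.
The total distance traveled by the eigenvector is at most $6\tan\theta_m$, so (ii) holds with $A=6\tan\theta$.

In sector $N-1$, the plateau Hamiltonian is $\mathsf J_M+O(\theta G)$.
Here $\mathsf J_M$ is the tridiagonal matrix on $g,e_1,\ldots,e_M$ with zero diagonal and off-diagonal elements $J_1=G,J_2,\ldots,J_M$.
These are the recurrence coefficients of the orthonormal Gegenbauer polynomials of index $3/2$, scaled to the density
\begin{equation}
p_G(\omega)=\frac{3}{4\sqrt5\,G}\left(1-\frac{\omega^2}{5G^2}\right)_+ ,\qquad
\int\omega^2p_G\,d\omega=G^2,\qquad \pi\int p_G^2\,d\omega=\frac{\tau_*}G .
\label{eq:parabola}
\end{equation}
The moments $\mel{g}{\mathsf J_M^k}{g}$ agree with those of $p_G$ for $k\le2M+1$, and $\|\mathsf J_M\|\le\sqrt5G$.
Hence $c_M(t)=\mel{g}{e^{-i\mathsf J_Mt}}{g}$ converges to the Fourier transform of $p_G$, uniformly for bounded $Gt$.
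By Plancherel's theorem,
\begin{equation}
I\equiv\int_0^{\Theta/G}|c_M(t)|^2dt\quad\text{satisfies}\quad\lim_{M\to\infty}GI\le\tau_* .
\end{equation}

Fix $M$ and $\Theta$, and let $\theta\to0$.
Edges and resets last $O(\theta/G)$, and $a\psi_0(u)$ equals $\sqrt N\ket{N-1,g}+O(\theta)$ up to a phase.
A loss that occurs a time $s$ before the end of the long plateau has
$W\le N[I+|c_M(s)|^2T_s]+O(\theta/G)$.
Any other loss has $W\le N(I+2T_s)+O(\theta/G)$.
Averaging over the cycle gives
\begin{equation}
\frac{G\overline W}N\le GI+\frac{2GT_s(GI+GT_s)}{\Theta}+O(\theta).
\end{equation}
The product $GT_s$ is bounded by a constant that depends only on $N$.
For any $\tau>\tau_*$, we can therefore choose $\Theta$ and then $M$ such that $\overline W\le N\tau/G$ for small $\theta$.

Choose $\theta$ as in Result 1, with $\tau$ in place of $\tau_q$.
Then Eq.~\eqref{eq:cond} holds for small $\kappa/K$, $Z_N=O(1)$, and the last two terms of Eq.~\eqref{eq:general} are $O(\theta^4)$.
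As in Eq.~\eqref{eq:opt}, $\eps\le[3(\tau/4)^{2/3}+o(1)]\eps_0$.
All couplings are $O(\theta K)=O(\kappa^{1/3}K^{2/3})$, which proves Result 2(b).

\section{Lower bound for arbitrary linearly coupled reservoirs}

Define
\begin{equation}
\Lambda=2K\sqrt{\frac N{N+1}}+2\beta\sqrt{N+1},\qquad y=\frac{N\kappa}\Lambda .
\end{equation}
We prove that, along any sequence of models with fixed $N$ such that
\begin{equation}
y\to0,\qquad\eps=O(y^{2/3}),\qquad\eps\,(\beta/\kappa)^{2/3}\to0,
\label{eq:hyp}
\end{equation}
one has
\begin{equation}
\liminf\eps/y^{2/3}\ge3(\tau_*/2)^{2/3}.
\label{eq:claim}
\end{equation}
This implies Result 2(a).
If $\beta/K\to0$, any subsequence with bounded $\eps/\eps_0$ satisfies Eq.~\eqref{eq:hyp}, and $3(\tau_*y/2)^{2/3}\sim c_*\eps_0$.
For unrestricted $\beta$, a sequence with $\eps/y^{2/3}\to0$ would satisfy Eq.~\eqref{eq:hyp}, since $\beta\le\Lambda$, and would contradict Eq.~\eqref{eq:claim}.
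To prove Eq.~\eqref{eq:claim}, we may pass to a subsequence on which $\eps/y^{2/3}$ converges.

\subsection{A lowering operator adapted to the target}

A change of rotating frame, absorbed into the phase of $B(t)$, replaces $Kn^2$ by $H_0=K(n-N)(n-N+1)$.
Introduce
\begin{equation}
X=\sqrt{\frac{N-1}N}\dyad{N-2}{N-1}+\dyad{N-1}{N}+\sqrt{\frac N{N+1}}\dyad{N}{N+1},
\end{equation}
where the first term is absent for $N=1$.
Write $X\ket n=x_n\ket{n-1}$. Then
\begin{align}
[H_0,X]\ket n&=-2K(n-N)x_n\ket{n-1},\nonumber\\
[a^\dagger,X]\ket n&=(x_n\sqrt n-x_{n+1}\sqrt{n+1})\ket n,\\
[a,X]\ket n&=(x_n\sqrt{n-1}-x_{n-1}\sqrt n)\ket{n-2}.\nonumber
\end{align}
All three expressions vanish at $n=N$.
The norms of the commutators are at most $2K\sqrt{N/(N+1)}$, $\sqrt N$, and $\sqrt{N+1}$, respectively.
Consequently, for every joint vector $\psi$,
\begin{equation}
\|[H(t),X]\psi\|\le\Lambda\|Q\psi\| .
\label{eq:comm}
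\end{equation}
The explicit form of $X$, with $x_N=1$ and $0\le x_n\le\sqrt{n/N}$, also gives
\begin{equation}
\|\Pi\psi\|\le\|X\psi\|\le\|\psi\|,\qquad
\|\Pi X\psi\|\le\|Q\psi\|,\qquad
\|(a/\sqrt N-X)\psi\|^2\le\mel{\psi}{nQ}{\psi}/N .
\label{eq:Xprop}
\end{equation}

\subsection{Zero-loss and one-loss contributions}

Consider time windows of length $T=1/(\Lambda y^{2/3})$, so that $N\kappa T=y^{1/3}\to0$.
Let $\mathbb E$ denote the average over a window start distributed uniformly in $[0,S]$.
Choose $S$ such that
\begin{equation}
\eps'\equiv\frac1S\int_0^{S+T}[1-P_N(t)]\,dt\le\eps+y .
\end{equation}
Then $\eps'$ also satisfies Eq.~\eqref{eq:hyp}.
At each fixed time within the window, the $\mathbb E$-averaged infidelity is at most $\eps'$.

Measure time from the window start, and let $\psi(0)$ purify the joint state there.
Let $U(t,u)$ be the contraction generated by $H-i\kappa n/2$, and put $\psi(t)=U(t,0)\psi(0)$.
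In this section an overbar denotes $\mathbb E\,T^{-1}\!\int_0^Tdt$.
All terms in the expansion of Eq.~\eqref{eq:ME} in the number of losses are positive.
Keeping the first two gives
\begin{equation}
\eps'\ge d+N\kappa\int_0^Tw(s)\,ds,\qquad
d=\overline{\|Q\psi\|^2},\qquad
w(s)=\frac{\mathbb E}{NT}\int_0^{T-s}\|QU(u+s,u)a\psi(u)\|^2du .
\label{eq:split}
\end{equation}

Rare components with very large photon number could in principle dominate the loss rate, so we first exclude this.
Let $\nu=(\beta/\kappa)^{1/3}$ and $\eta(n)=\min\{1,(\sqrt n-\sqrt{N+1})_+/\nu\}$.
Then $\eta\le Q$, and $\sqrt{n+1}\,[\eta(n+1)-\eta(n)]$ is at most $1/\nu$ and vanishes for $n\le N$.
Hence
\begin{equation}
\frac d{dt}\mel{\psi}{\eta}{\psi}\le-\kappa\mel{\psi}{n\eta}{\psi}+\frac{2\beta}\nu\|Q\psi\|^2 .
\end{equation}
Integrating over the window and using $nQ\le n\eta+(\sqrt{N+1}+\nu)^2Q$, we find
\begin{equation}
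\overline{\mel{\psi}{nQ}{\psi}}\le\eps'\left[\frac1{\kappa T}+4(\beta/\kappa)^{2/3}+2N+2\right]\to0 .
\label{eq:tail}
\end{equation}
The mean loss of squared norm in a window is then at most $\kappa T[N+o(1)]\to0$.
Together with $d\to0$ and Eq.~\eqref{eq:Xprop}, this shows that $\xi(t)\equiv X\psi(t)$ satisfies $\overline{\|\xi\|^2}\to1$.

\subsection{Spectral width after a loss}

Since $[n,X]=-X$, Eq.~\eqref{eq:comm} gives
\begin{equation}
\dot\xi=(-iH-\kappa n/2)\xi+r,\qquad
r=i[H,X]\psi-\frac\kappa2\xi,\qquad
\|r\|\le\Lambda\|Q\psi\|+\frac\kappa2 .
\end{equation}
For $t\ge u$, let $\chi(t)=U(t,u)\xi(u)$ and $\mathcal K(t,u)=\braket{\xi(t)}{\chi(t)}$.
Duhamel's formula gives $\|\xi(t)-\chi(t)\|\le\int_u^t\|r\|$.
Because $\xi$ has at most $N$ photons,
\begin{equation}
\frac d{dt}\left[\operatorname{Re}\mathcal K-\tfrac12\|\xi\|^2\right]
=\operatorname{Re}\braket{r}{\chi-\xi}-\kappa\operatorname{Re}\mel{\xi}{n}{\chi}+\frac\kappa2\mel{\xi}{n}{\xi}
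\ge-\|r(t)\|\int_u^t\|r\|-N\kappa .
\end{equation}
Integration yields
\begin{equation}
\operatorname{Re}\mathcal K(t,u)\ge\frac{\|\xi(t)\|^2+\|\xi(u)\|^2}2-\frac12\left(\int_u^t\|r\|\right)^2-N\kappa(t-u).
\label{eq:ReK}
\end{equation}

Define
\begin{equation}
f(s)=\frac{\mathbb E}T\int_0^{T-s}\mathcal K(u+s,u)\,du\qquad(0\le s\le T),
\end{equation}
with $f(s)=0$ for $s>T$ and $f(-s)=f(s)^*$.
This continuous function is the Fourier transform of a positive measure of mass $f(0)\le1$.
To see this, put $Y(t)=\int_0^te^{-i\omega u}U(t,u)\xi(u)\,du$.
Contractivity gives $d\|Y\|^2/dt\le2\operatorname{Re}[e^{i\omega t}\braket{\xi(t)}{Y(t)}]$.
Integrating and averaging gives $\int e^{i\omega s}f(s)\,ds\ge\mathbb E\|Y(T)\|^2/T\ge0$ for every $\omega$.

Averaging Eq.~\eqref{eq:ReK} and applying the Cauchy--Schwarz inequality, we obtain, for $0\le s\le T$,
\begin{equation}
\operatorname{Re}f(s)\ge\overline{\|\xi\|^2}-\frac sT-N\kappa s-\frac{s^2}2\left(\Lambda\sqrt d+\frac\kappa2\right)^2 .
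\label{eq:Ref}
\end{equation}
The same function controls the one-loss term.
Inserting $\Pi+Q$ into $\mathcal K$ and using Eq.~\eqref{eq:Xprop} gives
\begin{equation}
|\mathcal K(t,u)|\le\frac{\|QU(t,u)a\psi(u)\|}{\sqrt N}+\sqrt{\frac{\mel{\psi(u)}{nQ}{\psi(u)}}N}+\|Q\psi(t)\| .
\end{equation}
By Eq.~\eqref{eq:tail}, it follows that, uniformly in $s$,
\begin{equation}
|f(s)|\le\sqrt{w(s)}+o(1).
\label{eq:fw}
\end{equation}

\subsection{Limiting inequality}

Set $G_0=\Lambda y^{1/3}$ and $F(z)=f(z/G_0)$.
Then $G_0T\to\infty$ and $N\kappa/G_0=y^{2/3}$.
Pass to a subsequence on which $d/y^{2/3}\to\sigma^2$.
Equation~\eqref{eq:Ref} becomes
\begin{equation}
\operatorname{Re}F(z)\ge1-\sigma^2z^2/2-o(1),
\end{equation}
uniformly for bounded $z$.
The standard truncation inequality for characteristic functions shows that the associated measures are tight.
Along a further subsequence, $F$ therefore converges pointwise to the characteristic function $F_\infty$ of a probability law.
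This law has second moment at most $\sigma^2$, because $1-\operatorname{Re}F_\infty(z)\le\sigma^2z^2/2$.
Equations~\eqref{eq:split} and \eqref{eq:fw} and Fatou's lemma give
\begin{equation}
\lim\frac{\eps}{y^{2/3}}\ge\sigma^2+\int_0^\infty|F_\infty(z)|^2dz .
\end{equation}

It remains to apply the inequality of Ref.~\cite{Gislason}, whose short proof we include.
The left-hand side is finite, so the law has a square-integrable density $p$, and $\sigma>0$.
With $p_\sigma$ defined by Eq.~\eqref{eq:parabola}, dropping the positive part gives
\begin{equation}
\int p\,p_\sigma\,d\omega\ge\frac3{4\sqrt5\,\sigma}\left(1-\frac15\right)=\int p_\sigma^2\,d\omega .
\end{equation}
The Cauchy--Schwarz inequality then implies $\int p^2\ge\int p_\sigma^2$.
By Plancherel's theorem, $\int_0^\infty|F_\infty|^2dz=\pi\int p^2\,d\omega\ge\tau_*/\sigma$.
Finally, $\sigma^2+\tau_*/\sigma\ge3(\tau_*/2)^{2/3}$, which proves Eq.~\eqref{eq:claim}.

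\section{Experimental requirements}

The single-qubit scheme needs one modulated transverse coupler of the type described in Ref.~\cite{LiuLi} and a switchable reset.
For cavity and qubit frequencies $\omega_c$ and $\omega_q$, pulse $\ell$ uses the modulation frequency $\omega_c+\omega_q+(2\ell+1)K$.

Take $K/2\pi=10$\,MHz and $\kappa/2\pi=5$\,kHz, as in that work.
The second row of Table~\ref{tab:main} then has pulse durations of $76$, $74$, $93$, and $165$\,ns for $\ell=0,1,2,3$.
The corresponding plateau couplings are $g/2\pi=3.6$, $2.7$, $1.8$, and $0.9$\,MHz.
These exceed the $0.1$\,MHz used in Ref.~\cite{LiuLi}, but remain far below the gigahertz carrier frequencies, as the rotating-wave approximation behind Eq.~\eqref{eq:Hl} requires.
Unconditional parametric reset within a few tens of nanoseconds has been demonstrated~\cite{Zhou}.
Finite rise times, reset errors, qubit decoherence, and thermal photons are not included in our upper bounds and would need to be assessed for a particular device.

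\end{document}
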